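# The exact range of the weak extension theorem for vector-valued functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonet, Frerick and Jordá, and in a more general setting Kruse, proved that a function with values in a locally complete space extends from a set of uniqueness as soon as enough of its scalar components extend to elements of a Fréchet–Schwartz space $Y$. We determine all Fréchet spaces $Y$ for which this theorem is true. They are the Montel spaces all of whose quotients are reflexive, a class strictly larger than the Schwartz class. For every other Fréchet space the theorem fails already for $c_0$-valued functions. We also determine the Banach range spaces for which it holds for all Fréchet–Montel spaces $Y$. Finally, we prove extension theorems for non-metrisable $Y$, including the space of real analytic functions.

## 1. The problem and the results

### Setting

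All locally convex spaces are Hausdorff, over $\mathbb K=\mathbb R$ or $\mathbb C$. Let $Y$ and $E$ be such spaces, and think of $Y$ as a space of scalar functions. A *set of uniqueness* is a total set $\Lambda\subset Y'$, that is, a set separating the points of $Y$. For $f:\Lambda\to E$ put
$$
G_f=\{g\in E':\ \text{there is } y\in Y \text{ with } \langle x,y\rangle=g(f(x))\text{ for all }x\in\Lambda\}.
$$
The scalar extension $y$ of $g\circ f$ is unique, and we denote it by $Rg$. A subspace $G\subset E'$ *determines boundedness* if every $\sigma(E,G)$-bounded set is bounded. Such a subspace separates the points of $E$.

Let $u:Y'\to E$ be linear with $u|_\Lambda=f$. We call $u$

- a *$\sigma$-extension* of $f$ if it is $\sigma(Y',Y)$–$\sigma(E,E')$ continuous;
- an *$\varepsilon$-extension* of $f$ if $u\in Y\varepsilon E=L(Y'_\kappa,E)$, where $\kappa$ is the topology of uniform convergence on absolutely convex compact sets.

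Every $\varepsilon$-extension is a $\sigma$-extension. The converse holds if $Y$ is semi-Montel, since then $\kappa$ is the Mackey topology. If $Y$ is a function space with continuous point evaluations, the extended function is $F(\omega)=u(\delta_\omega)$, and $e'\circ F\in Y$ for every $e'\in E'$.

In the notation of Kruse [K1], $Y=\mathcal F(\Omega)$ and $\Lambda=\{T^{\mathbb K}_{m,x}:(m,x)\in U\}$, and $f\in\mathcal F_G(U,E)$ means $G\subset G_f$. For a consistent family, surjectivity of his restriction map $R_{U,G}$ means precisely that every such $f$ has an $\varepsilon$-extension.

### Previously known results

An $\varepsilon$-extension is known to exist in the following cases.

**(I)** $Y$ is Fréchet–Schwartz, $E$ is locally complete and $G_f$ determines boundedness. This is due to Bonet, Frerick and Jordá [BFJ, Proposition 7, Theorem 9] and Kruse [K1, Theorem 3.19].

**(II)** $Y$ is semi-Montel and satisfies a closed graph condition, $E$ is complete and $G_f=E'$. See Gramsch [Gm, 0.1] and [K1, Theorem 3.13]. This covers all Fréchet–Montel spaces, but with stronger hypotheses on both $E$ and $G_f$.

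**(III)** $Y$ is Fréchet–Schwartz, $\Lambda$ fixes the topology and $f$ is bounded in the sense defined below. In addition, either $E$ is $B_r$-complete and $G_f$ is separating, or $E$ is locally complete and $G_f$ is strongly dense. See [BFJ, Theorem 16] and [K1, Theorem 4.19], which build on [Gm] and [GE].

There are versions of (I) for Banach spaces whose unit ball is compact in a weaker topology [FJW, K2], and for complete bornological DF-spaces with a suitable predual [K4]. There the extending operator is defined on a predual, or a subspace of it, rather than on all of $Y'$. These results concern no non-normable Fréchet space. A systematic account is [K3]. To my knowledge, (I) has remained the best theorem of its kind for non-normable Fréchet spaces, and no converse was known.

### New results

For a continuous seminorm $p$ on $Y$, let $Y_p$ be the completion of $Y/\ker p$. We regard the Banach space $Y_p'$ as a subspace of $Y'$. The space $Y$ is *infra-Schwartz* if for each $p$ there is $q\ge p$ such that $Y_q\to Y_p$ is weakly compact. By a theorem of Valdivia [V2], a Fréchet space is infra-Schwartz if and only if all its Hausdorff quotients are reflexive. Our proofs do not use this equivalence.

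**Theorem 1.** *For a Fréchet space $Y$ the following are equivalent.*

(a) *$Y$ is infra-Schwartz.*

(b) *For every total $\Lambda\subset Y'$ and every locally complete $E$, each $f:\Lambda\to E$ for which $G_f$ determines boundedness has a $\sigma$-extension.*

(c) *Statement (b) holds for $E=c_0$.*

(d) *Statement (b) holds for those $f$ with $G_f=E'$.*

*The equivalence remains true if "$\sigma$-extension" is replaced by "$\varepsilon$-extension" and (a) is replaced by "$Y$ is infra-Schwartz and Montel".*

The $\sigma$-version applies to every Fréchet space with reflexive local Banach spaces, for instance $\mathcal D_{L^p}$ and $W^{k,p}_{\rm loc}$ for $1<p<\infty$. The $\varepsilon$-version strictly improves (I). To see this, consider the Köthe matrix $A$ on $\mathbb N^2$ given by
$$
a_m(i,j)=(ij)^m\quad(i<m),\qquad a_m(i,j)=i^m\quad (i\ge m).
$$
The spaces $\lambda^p(A)$, $1\le p<\infty$, are Montel and not Schwartz. We shall see that the conclusion of (I) holds for $\lambda^p(A)$ exactly when $p>1$. Theorem 1 also shows that, for a Fréchet–Montel space which is not infra-Schwartz, neither of the two stronger hypotheses in (II) can be relaxed to its counterpart in (I).

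The second theorem settles the corresponding question for the range space. For a Banach space $E$, a bounded set $V\subset E'$ is *norming* if $\sup_{g\in V}|g(e)|\ge c\|e\|$ for some $c>0$ and all $e\in E$. A subspace of $E'$ is norming if its unit ball is.

**Theorem 2.** *For a Banach space $E$ the following are equivalent.*

(a) *Every closed norming subspace of $E'$ has finite codimension.*

(b) *For every reflexive Fréchet space $Y$ and every total $\Lambda\subset Y'$, each $f:\Lambda\to E$ for which $G_f$ determines boundedness has a $\sigma$-extension.*

(c) *Statement (b) holds for the Montel space $Y=\lambda^1(A)$.*

Condition (a) was studied by Davis and Johnson [DJ]. It holds whenever $\dim E''/E<\infty$, because the annihilator in $E''$ of a norming subspace meets $E$ only in $0$.

The last two theorems drop metrisability. We say that $\Lambda$ *fixes the topology* if there is a family $\mathcal D$ of equicontinuous subsets of $\operatorname{span}\Lambda$ such that the positive multiples of the polars $D^\circ$, $D\in\mathcal D$, form a basis of zero neighbourhoods of $Y$. We call $f$ *$\mathcal D$-bounded* if it has a linear extension to $\operatorname{span}\Lambda$ that is bounded on every $D\in\mathcal D$. These notions include those of [K1, Definitions 4.1, 4.2].

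**Theorem 3.** *Let $Y$ be a complete infra-Schwartz space, $\Lambda\subset Y'$ total and $E$ locally complete. Let $f:\Lambda\to E$ be such that $G_f$ determines boundedness. Then $f$ has a $\sigma$-extension in each of the following cases.*

(i) *$Y$ is $B_r$-complete.*

(ii) *$\Lambda$ fixes the topology.*

(iii) *$\Lambda$ is the set of coefficient functionals of an equicontinuous Schauder basis.*

(iv) *$Y=\mathscr A(\Omega)$ is the space of complex-valued real analytic functions on an open set $\Omega\subset\mathbb R^d$, and $\Lambda$ consists of point evaluations.*

Complete Schwartz spaces, such as $\mathscr A(\Omega)$, are semi-Montel, so for them we obtain $\varepsilon$-extensions. In Kruse's sequence space representation theorem [K1, Theorem 6.1], his alternative hypotheses (i) and (ii) serve only to produce such extensions. By Theorem 3(iii), "Fréchet–Schwartz" can therefore be replaced there by "complete Schwartz". The representation of $\mathcal O_M(\mathbb R,E)$ for locally complete $E$ is already in [K3].

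**Theorem 4.** *Let $\Lambda$ fix the topology of $Y$ by means of $\mathcal D$, and let $f:\Lambda\to E$ be $\mathcal D$-bounded. Then $f$ has a $\sigma$-extension in each of the following cases.*

(i) *$Y$ is semi-reflexive, $E$ is $B_r$-complete and $G_f$ separates points.*

(ii) *$Y$ is complete and infra-Schwartz, $E$ is locally complete and $G_f$ is dense in $E'_b$.*

In particular, the $B_r$-complete case of (III) holds for every semi-Montel space. The structural conditions on weights and index sets in [K1, Theorem 4.19] are not needed.

The main work is the necessity part of Theorem 1, in Section 3.

## 2. Sufficient conditions

Call a subspace $X\subset Y'$ *locally closed* if $X\cap Y_p'$ is norm closed in $Y_p'$ for every continuous seminorm $p$. The use of such subspaces follows the proof of (I) in [BFJ]; compare also [V1].

Suppose that $G_f$ separates points. Put
$$
X_f=\{x\in Y':\ \text{there is }e\in E\text{ with } g(e)=\langle x,Rg\rangle\text{ for all }g\in G_f\},
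$$
and write $u_f(x)$ for the unique such $e$. Then $X_f$ is a subspace containing $\Lambda$, and $u_f$ is a linear extension of $f$. Directly from the definitions,
$$
f\text{ has a }\sigma\text{-extension}\iff G_f=E'\ \text{ and }\ X_f=Y'. \tag{1}
$$

**Lemma 2.1.** *If $G_f$ determines boundedness and $E$ is locally complete, then $u_f$ is bounded on equicontinuous subsets of $X_f$, and $X_f$ is locally closed.*

*Proof.* The image of an equicontinuous set is $\sigma(E,G_f)$-bounded, hence bounded. So $u_f$ maps the unit ball of $X_f\cap Y_p'$ into a closed bounded absolutely convex set $B$. If $x_n\in X_f$ and $x_n\to x$ in $Y_p'$, then $(u_f(x_n))$ is Cauchy in the Banach space $E_B$. Its limit $e$ satisfies $g(e)=\langle x,Rg\rangle$ for all $g\in G_f$. Hence $x\in X_f$. ∎

**Lemma 2.2.** *Let $Y$ be infra-Schwartz.*

(a) *If $X\subset Y'$ is locally closed, then $X\cap U^\circ$ is $\sigma(Y',Y)$-closed for every zero neighbourhood $U$.*

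(b) *If $Y$ is complete, every linear form on $Y'$ that is bounded on equicontinuous sets belongs to $Y$.*

*Proof.* By Gantmacher's theorem, $U^\circ$ is weakly compact in some Banach space $Y_q'$. The weak topology of $Y_q'$ therefore agrees on $U^\circ$ with the coarser Hausdorff topology $\sigma(Y',Y)$.

In (a), the set $X\cap U^\circ$ is convex and norm closed in $Y_q'$. It is thus weakly compact, and so $\sigma(Y',Y)$-closed. In (b), the form is continuous on $Y_q'$, hence $\sigma(Y',Y)$-continuous on $U^\circ$. Grothendieck's completeness theorem applies. ∎

### Proof of Theorem 3

Let $X$ be the smallest locally closed subspace containing $\Lambda$. It suffices to prove $X=Y'$. Indeed, Lemma 2.1 then gives $X_f=Y'$, and Lemmas 2.1 and 2.2(b) give $e'\circ u_f\in Y$ for all $e'\in E'$.

(i) The subspace $X$ is weak\* dense. Lemma 2.2(a) and the definition of $B_r$-completeness give $X=Y'$.

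(ii), (iii) By Lemma 2.2(a), it is enough to show that each $x\in Y'$ lies in the weak\* closure of an equicontinuous subset of $\operatorname{span}\Lambda$. In (ii), $x$ lies in a multiple of some $D^{\circ\circ}$, and the bipolar theorem applies. In (iii), take the sequence $(x\circ P_n)$, where the $P_n$ are the basis projections.

(iv) Recall that $\mathscr A(\Omega)=\operatorname{proj}_K H(K)$. Here $K$ runs through the compact subsets of $\Omega$, and $H(K)$ is the DFS-space of germs of holomorphic functions near $K\subset\mathbb C^d$. Polynomials are dense in $H(K)$ by the Oka–Weil theorem. Hence $\mathscr A(\Omega)'$ is the union of the Fréchet spaces $H(K)'$.

For a polynomial $P$, the subspace $\{\mu:P\mu\in X\}$ is locally closed and contains $\Lambda$. Thus $PX\subset X$.

A convergent sequence in $H(K)'$ converges in the Banach space generated by some bounded, hence equicontinuous, disk. So $X_K=X\cap H(K)'$ is closed in $H(K)'$. By reflexivity $X_K=I_K^\perp$, where $I_K\subset H(K)$ is the annihilator of $X_K$. The subspace $I_K$ is closed and invariant under multiplication by polynomials, so it is an ideal.

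For $a\in\Omega$ write $I_a=I_{\{a\}}\subset\mathcal O_a=H(\{a\})$. If $a\in K$, then $X_{\{a\}}=X_K\cap\mathcal O_a'$. By the bipolar theorem, the germs at $a$ of the elements of $I_K$ form a dense subset of $I_a$. Every ideal $I$ of $\mathcal O_a$ is closed, since $I=\bigcap_n(I+\mathfrak m_a^n)$ by Krull's theorem. Therefore $I_K$ generates the ideal $I_a$ for every $a\in K$.

If $K$ is a closed cube, the ring $H(K)$ is Noetherian by Frisch's theorem [Fr]. Hence the $I_a$ are the stalks of a locally finitely generated, and so coherent, sheaf of ideals on $\Omega$. By Cartan's Theorem A for real analytic sheaves [C, Gr], each stalk is generated by global sections.

A global section vanishes at every $a$ with $\delta_a\in\Lambda$, because $\delta_a\in X_{\{a\}}$. Since $\Lambda$ is total, the section is zero. So all $I_a$, and hence all $I_K$, vanish. Thus $X\supset H(K)'$ for all $K$. ∎

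### Proof of Theorem 4

(i) The strong topology of $Y'$ is the Mackey topology. Give the dense subspace $X_0=\operatorname{span}\Lambda$ the induced topology. The map $u=u_f|_{X_0}$ is $\sigma(X_0,Y)$–$\sigma(E,G_f)$ continuous, so it has closed graph in $X_0\times E$.

Let $W$ be an absolutely convex zero neighbourhood in $E$. Then $u^{-1}(W)$ absorbs each $D\in\mathcal D$, so its weak\* closure in $Y'$ absorbs each $D^{\circ\circ}$. This closure is therefore absorbing. It is thus the polar of a bounded subset of $Y$, and so a strong zero neighbourhood. By convexity it is also the strong closure of $u^{-1}(W)$. Hence $u$ is nearly continuous.

By Pták's theorem [Kö, §34.6], a nearly continuous linear map with closed graph into a $B_r$-complete space is continuous. Since $E$ is complete, $u$ extends continuously to $Y'_b$. As $(Y'_b)'=Y$, this is a $\sigma$-extension.

(ii) For $g\in G_f$ and $D\in\mathcal D$ we have
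$$
\sup_{x\in D}|\langle x,Rg\rangle|=\sup_{e\in u_f(D)}|g(e)|.
$$
So $R$ is continuous for the strong topology of $E'$. It extends to $E'$ because $Y$ is complete, and the identities $\langle x,Rg\rangle=g(f(x))$ persist. Hence $G_f=E'$, and Theorem 3(ii) applies. ∎

## 3. Necessity

**Proposition 3.1.** *If a Fréchet space $Y$ is not infra-Schwartz, there are a total set $\Lambda\subset Y'$ and $f:\Lambda\to c_0$ such that $G_f$ determines boundedness and $X_f\ne Y'$.*

The proof needs four lemmas. Whenever $Y$ is a Fréchet space, $p_1\le p_2\le\cdots$ denotes a fundamental sequence of seminorms.

**Lemma 3.2.** *Let $Y$ be a Fréchet space, $E$ a Banach space and $f:\Lambda\to E$. With the norms $\|g\|+p_m(Rg)$, the space $G_f$ is a Fréchet space. It determines boundedness if and only if each of the sets*
$$
V_m=\{g\in G_f:\|g\|+p_m(Rg)\le1\}
$$
*is norming.*

*Proof.* The graph of $R$ is closed in $E'\times Y$, which gives the first assertion. By Banach–Steinhaus, a $\sigma(E,G_f)$-bounded set is uniformly bounded on some $V_m$. It is bounded if $V_m$ is norming.

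Conversely, if $V_m$ is not norming, some unbounded sequence in $E$ is uniformly bounded on $V_m$. This sequence is $\sigma(E,G_f)$-bounded because $V_m$ is absorbing in $G_f$. ∎

We need Helly's lemma in a form that allows functionals outside $Y_p'$.

**Lemma 3.3.** *Let $p$ be a continuous seminorm on a locally convex space $Y$. Let $\varphi$ be a linear form on $Y'$ whose restriction to $Y_p'$ has norm at most $c$. For each finite-dimensional $F\subset Y'$ there is $y\in Y$ with $p(y)<c+1$ that agrees with $\varphi$ on $F$.*

*Proof.* The map $Y\to F^*$ is onto, so the image of $\{p<c+1\}$ is open and absolutely convex. If it does not contain $\varphi|_F$, there is $x\in F$ with $|\langle x,y\rangle|<|\varphi(x)|$ whenever $p(y)<c+1$. Then $0\ne x\in Y_p'$ and $(c+1)\|x\|\le|\varphi(x)|\le c\|x\|$, which is impossible. ∎

For a Fréchet space $Y$, write
$$
Y_n=Y_{p_n},\qquad Z_n=Y_n'\subset Y',\qquad Q_n=Z_n'/Y_n=Y_n''/Y_n.
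$$
For $m\ge n$, the restriction map $Z_m'\to Z_n'$ is a contraction and induces a map $Q_m\to Q_n$. Let $H_{n,m}$ be the range of the induced map. By Gantmacher's theorem, $H_{n,m}=0$ if and only if $Y_m\to Y_n$ is weakly compact.

The strong dual of a reflexive Fréchet space is bornological [MV, §25]. Hence:

$(\ast)$ If $Y$ is a reflexive Fréchet space, every linear form on $Y'$ that is bounded on equicontinuous sets belongs to $Y$.

**Lemma 3.4.** *If a reflexive Fréchet space is not infra-Schwartz, there is $n$ such that $\dim H_{n,m}=\infty$ for all $m\ge n$.*

*Proof.* Otherwise, for every $n$ the decreasing sequence $(H_{n,m})_m$ is eventually constant, equal to $H_n$, say. The maps $H_{n+1}\to H_n$ are onto. Some $H_n$ is non-zero because $Y$ is not infra-Schwartz. So there are $q_n\in H_n$, not all zero, with $q_{n+1}\mapsto q_n$.

Choose representatives $\psi_n\in Z_n'$ of $q_n$ inductively so that
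$$
\|\psi_{n+1}|_{Z_n}-\psi_n\|\le2^{-n}.
$$
This is possible because for any representative of $q_{n+1}$ the difference lies in $Y_n$, and we may subtract an element of $Y$ approximating it.

For each $n$, the sequence $(\psi_m|_{Z_n})_{m\ge n}$ converges in norm to a representative of $q_n$. The limits define a linear form on $Y'=\bigcup Z_n$ that is bounded on equicontinuous sets and does not belong to $Y$. This contradicts $(\ast)$. ∎

The next lemma is the core of the proof. It builds infinitely many triangular systems, of the kind in James's criterion for weak compactness [J], for all seminorms simultaneously.

**Lemma 3.5.** *Let $Y$ be a separable Fréchet space with $\dim H_{1,m}=\infty$ for all $m$. There are $d_k,w_{k,i}\in Y'$ and $v_{m,k,j}\in Y$, with all indices in $\mathbb N$, such that:*

(P1) *$\{d_k\}$ is total and $d_1=0$.*

(P2) *For each $k$, $w_{k,i}\to0$ in $\sigma(Y',Y)$ as $i\to\infty$.*

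(P3) *$\langle w_{l,i},v_{m,k,j}\rangle$ equals $1$ if $l=k$ and $i\le j$, and equals $0$ otherwise.*

(P4) *$\sup_{k,j}p_m(v_{m,k,j})<\infty$ for each $m$.*

(P5) *$\sum_l|\langle d_l,v_{m,k,j}\rangle|\le\frac12$ for all $m,k,j$.*

*Proof.* By separability, choose a dense sequence $(z_t)$ in $Y$ and a sequence $(d_k)$ satisfying (P1). Partition $\mathbb N$ into infinite sets $I_1,I_2,\dots$, and let $k(t)$ be the index with $t\in I_{k(t)}$.

*Step 1: a biorthogonal system.* There are $q_t\in H_{1,t}$ and $\eta_t\in Q_1'$ with $\eta_s(q_t)=\delta_{st}$ and $\|\eta_t\|\le2^{-t}$. Indeed, inductively take a non-zero $q_t\in H_{1,t}$ annihilated by $\eta_1,\dots,\eta_{t-1}$. It lies outside the span of $q_1,\dots,q_{t-1}$. Choose $\eta_t$ by Hahn–Banach and rescale the pair.

Regard $\xi_k=\sum_{t\in I_k}\eta_t$ as an element of $Z_1''$ of norm at most $1$ that vanishes on $Y_1$. Choose $\varphi_t\in Z_t'$ whose restriction to $Z_1$ represents $q_t$, and extend it in any way to a linear form on $Y'$. Then
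$$
\xi_k(\varphi_t|_{Z_1})=\delta_{k,k(t)}. \tag{2}
$$
Subtracting an element of $Y$ from $\varphi_t$ preserves both (2) and boundedness on $Z_t$.

*Step 2: induction.* We construct $w_t\in Z_1$ and $y_{s,t}\in Y$ for $s\le t$. At stage $t$ do the following, in order.

(α) Subtract an element of $Y$ from $\varphi_t$ so that $\varphi_t$ vanishes on $d_1,\dots,d_t$ and on $w_1,\dots,w_{t-1}$. The form $\varphi_t$ is not changed again.

(β) Apply Lemma 3.3 to the Banach space $Z_1$. This gives $w_t\in Z_1$ of norm less than $2$ that agrees with $\xi_{k(t)}$ on the finitely many elements of $Z_1'$ defined by $\varphi_1,\dots,\varphi_t$, by $z_1,\dots,z_t$ and by the $y_{s,r}$ with $s\le r<t$. Thus $\varphi_s(w_t)=\delta_{k(s),k(t)}$ for $s\le t$, and $w_t$ vanishes on the listed elements of $Y$.

(γ) For each $s\le t$, use Lemma 3.3 to choose $y_{s,t}\in Y$ that agrees with $\varphi_s$ on $d_1,\dots,d_t,w_1,\dots,w_t$ and satisfies $p_s(y_{s,t})\le\|\varphi_s\|_{Z_s'}+1$.

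The sequence $(w_t)$ is equicontinuous and tends to zero on a dense set, so it is weak\* null. For $s\le t$ and all $r$,
$$
\langle w_r,y_{s,t}\rangle=\begin{cases}1&\text{if } s\le r\le t\text{ and }k(r)=k(s),\\0&\text{otherwise.}\end{cases} \tag{3}
$$
For $r>t$ this is (β). For $r\le t$ the left side is $\varphi_s(w_r)$, which is given by (α) if $r<s$ and by (β) if $r\ge s$.

Moreover,
$$
\sup_{s\le t}|\langle d_l,y_{s,t}\rangle|<\infty\quad\text{for each }l, \tag{4}
$$
where the supremum is over all pairs $(s,t)$. Indeed, only finitely many pairs have $t<l$. For $t\ge l$ the value is $\varphi_s(d_l)$, which is zero unless $s<l$.

*Step 3: reindexing and scaling.* Write $I_k=\{t(k,1)<t(k,2)<\cdots\}$. Put $w_{k,i}=w_{t(k,i)}$ and $y^k_{a,b}=y_{t(k,a),t(k,b)}$ for $a\le b$. Define
$$
v_{m,k,j}=\begin{cases}y^k_{1,j}&\text{if } j\le m,\\ y^k_{1,m}+y^k_{m+1,j}&\text{if } j>m.\end{cases}
$$
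Then (P2) holds, and (P3) follows from (3). Since $t(k,m+1)>m$, the bound in (γ) gives $C_{m,k}:=\sup_jp_m(v_{m,k,j})<\infty$.

Let $M_k=1+\max_{m\le k}C_{m,k}$. Divide $v_{m,k,j}$ by $M_k$ and multiply $w_{k,i}$ by $M_k$. This preserves (P2) and (P3). It gives (P4), since now $p_m(v_{m,k,j})\le1$ for $k\ge m$.

By (4), each $d_l$ is bounded on the set of all $v_{m,k,j}$. Multiply $d_l$ by a positive constant to make this bound at most $2^{-l-1}$. This gives (P5) and preserves (P1). ∎

### Proof of Proposition 3.1

*Reduction to separable spaces.* There is $n$ such that no map $Y_m\to Y_n$ is weakly compact. By Eberlein–Šmulian, for each $m\ge n$ there is a $p_m$-bounded sequence in $Y$ with no weakly convergent subsequence in $Y_n$. The closed span $N$ of all these sequences is separable and not infra-Schwartz.

Suppose that $f_0:\Lambda_0\to c_0$ has the required properties for $N$. Put $\Lambda=\{x\in Y':x|_N\in\Lambda_0\}$ and $f(x)=f_0(x|_N)$. An element of $Y$ that is constant on a coset of $N^\perp$ belongs to $N$. It follows that $\Lambda$ is total, that $G_f=G_{f_0}$ with the same map $R$, and that
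$$
X_f=\{x\in Y':x|_N\in X_{f_0}\}\ne Y'.
$$
So we may assume that $Y$ is separable.

*Case 1: $Y$ is not reflexive.* Take $\varphi\in Y''\setminus Y$. Its kernel is total. Since $Y\setminus\{0\}$ is Lindelöf, the kernel contains a countable total set $\Lambda=\{x_1,x_2,\dots\}$. Choose $x_0$ with $\varphi(x_0)=1$.

The form $\varphi$ lies in the $\sigma(Y'',Y')$-closure of a bounded subset of $Y$. So there is a bounded sequence $(y_i)$ with $\langle x_l,y_i\rangle\to\varphi(x_l)$ for all $l\ge0$. Define $f(x_l)=(\langle x_l,y_i\rangle)_i\in c_0$ for $l\ge1$. Then $G_f=\ell^1$, with $Rg=\sum g_iy_i$. But $x_0\notin X_f$, because $\langle x_0,y_i\rangle\to1$.

*Case 2: $Y$ is reflexive.* By Lemma 3.4, after discarding finitely many seminorms we can apply Lemma 3.5.

Let $E=c_0(c)$ be the space of arrays $e=(e_{k,j})$ such that $e_{k,\infty}=\lim_je_{k,j}$ exists for each $k$ and $\sup_j|e_{k,j}|\to0$ as $k\to\infty$. With the supremum norm, $E$ is isomorphic to $c_0$. Let $b_{l,i}\in E$ be the array whose $l$-th row is the indicator of $\{j:j\ge i\}$ and whose other rows vanish. Put
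$$
x_{l,i}=w_{l,i}+d_l,\qquad \Lambda=\{x_{l,i}:l,i\in\mathbb N\}.
$$
The set $\Lambda$ is total by (P1) and (P2). Perturbations of this type are classical in the construction of total subspaces of dual Banach spaces; compare [DL].

Define $g_{m,k,j}\in E'$ by
$$
g_{m,k,j}(e)=e_{k,j}+\sum_l\langle d_l,v_{m,k,j}\rangle\,e_{l,\infty}.
$$
By (P5), for every $m$ and every $e\in E$,
$$
\tfrac12\|e\|\le\sup_{k,j}|g_{m,k,j}(e)|\le\tfrac32\|e\|. \tag{5}
$$
By (P3),
$$
g_{m,k,j}(b_{l,i})=\langle x_{l,i},v_{m,k,j}\rangle. \tag{6}
$$
By (5) and (6), $x_{l,i}$ determines $b_{l,i}$, so we may define $f(x_{l,i})=b_{l,i}$.

Identity (6) says that $g_{m,k,j}\in G_f$ and $Rg_{m,k,j}=v_{m,k,j}$. By (P4) and (5), $V_m$ contains a positive multiple of the norming set $\{g_{m,k,j}:k,j\in\mathbb N\}$. So $G_f$ determines boundedness, by Lemma 3.2.

Finally, suppose that $X_f=Y'$. By Lemma 2.1 and $(\ast)$, the form $x\mapsto (u_f(x))_{1,\infty}$ is weak\* continuous. It equals $1$ at every $x_{1,i}$. But $x_{1,i}=w_{1,i}\to0$ weak\*, a contradiction. ∎

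### Proof of Theorem 1

Fréchet spaces are $B_r$-complete by the Krein–Šmulian theorem. So (a) implies (b) by Theorem 3(i). Clearly (b) implies (c) and (d).

Suppose that (a) fails, and take $f$ from Proposition 3.1. By (1), statement (c) fails. By Lemma 2.1, $X=X_f$ is a proper, total, locally closed subspace of $Y'$. Let $E=(X,\sigma(X,Y))$. Its bounded sets are equicontinuous, so each lies in a Banach disk $X\cap U^\circ$. Thus $E$ is locally complete. The identity map $\iota:X\to E$ has $G_\iota=Y=E'$ and $X_\iota=X\neq Y'$. So (d) fails as well.

Now consider $\varepsilon$-extensions. If $Y$ is infra-Schwartz and Montel, the $\sigma$-extensions just obtained are $\varepsilon$-extensions.

Conversely, assume the $\varepsilon$-version of (c) or of (d). By the first part $Y$ is infra-Schwartz, and hence reflexive by Lemma 2.2(b). If $Y$ is not Montel, then by weak sequential compactness it contains a weakly null sequence $(y_i)$ that is not null. The map
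$$
f:Y'\to c_0,\qquad f(x)=(\langle x,y_i\rangle)_i,
$$
has $G_f=\ell^1$, so by assumption it is continuous on $Y'_\kappa$. By the bipolar theorem, $(y_i)$ lies in a compact set. Being weakly null, it is then null, a contradiction. ∎

## 4. Köthe spaces and the proof of Theorem 2

We first check the properties of $\lambda^p(A)$, using the criteria in [MV, §27]. Let $I\subset\mathbb N^2$ be infinite and let $n\in\mathbb N$. If $I$ meets some row $i$ infinitely often, then $\inf_Ia_n/a_m=0$ for $m>\max(i,n)$. Otherwise $\inf_Ia_n/a_{n+1}=0$, since this ratio is $1/i$ for $i>n$. So $\lambda^p(A)$ is Montel.

The space is not Schwartz, because $a_1/a_m$ is a positive constant on row $m$. For $1<p<\infty$ its local Banach spaces are reflexive, so Theorem 1 gives $\varepsilon$-extensions.

For $p=1$ the theorem fails, and it can fail when $\Lambda$ is the set of all point evaluations.

**Example.** Choose distinct points $t_{ij}\in[0,1]$ such that each row $\{t_{ij}:j\in\mathbb N\}$ is dense. Identify $y\in Y=\lambda^1(A)$ with the entire function $\sum y_{ij}\exp(t_{ij}z)$. This is injective, since a measure on $[0,1]$ is determined by its Laplace transform. Define $f:\mathbb C\to C[0,1]$ by $f(z)(t)=\exp(tz)$.

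Then $G_f$ consists of the measures $\sum y_{ij}\delta_{t_{ij}}$ with $y\in Y$. The set $V_m$ contains $(1+m^m)^{-1}\delta_{t_{mj}}$ for all $j$. So $G_f$ determines boundedness by Lemma 3.2. Lebesgue measure does not belong to $G_f$, so by (1) there is no $\sigma$-extension.

### Proof of Theorem 2

**(a)⇒(b).** Let $G=G_f$ determine boundedness, and let $\overline G$ be its norm closure in $E'$. Fix $m$. By Lemma 3.2, $V_m$ is norming, with some constant $c>0$. Let $T:\ell^1(V_m)\to E'$ send the unit vector $\mathbf e_g$ to $g$. Then $G\subset\operatorname{ran}T\subset\overline G$.

We claim that $T$ has closed range. We use a standard perturbation argument from semi-Fredholm theory; compare [LS]. If the range is not closed, then the transpose $T'$ is not bounded below on any closed finite-codimensional subspace of $E''$. We construct $\xi_i\in E''$ and $h_i\in E'$ with
$$
\|\xi_i\|=1,\qquad \xi_i(h_j)=\delta_{ij},\qquad \|T'\xi_i\|\,\|h_i\|\le c\,2^{-i-1}.
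$$
Given the previous terms, put $M=2(1+\sum_{j<i}\|h_j\|)$. Choose $\xi_i$ of norm $1$ that annihilates $h_1,\dots,h_{i-1}$ and satisfies $\|T'\xi_i\|\le c\,2^{-i-1}/M$. Choose $h\in E'$ with $\|h\|\le2$ and $\xi_i(h)=1$, and put $h_i=h-\sum_{j<i}\xi_j(h)h_j$. Then $\|h_i\|\le M$, as required.

The operator $Lz=\sum_i\xi_i(Tz)h_i$ has norm at most $c/2$. Hence $\{(T-L)\mathbf e_g:g\in V_m\}$ is norming. It lies in $\bigcap_i\ker\xi_i$, which has infinite codimension. This contradicts (a) and proves the claim.

So $T$ maps onto $\overline G$. By the open mapping theorem, the norm closure of $V_m$ is a zero neighbourhood in $\overline G$. This holds for all $m$. By the Banach–Schauder lemma, the inclusion of the Fréchet space $G$ into $\overline G$ is therefore open, and hence an isomorphism.

Thus $R$ maps the norm unit ball of $G$ onto a bounded set $B\subset Y$. This ball is norming, so for some $C$,
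$$
\|u_f(x)\|\le C\sup_{y\in B}|\langle x,y\rangle|\qquad(x\in\operatorname{span}\Lambda).
$$
Since $Y$ is reflexive, $\operatorname{span}\Lambda$ is dense in $Y'_b$, and the continuous extension to $Y'_b$ is a $\sigma$-extension.

**(b)⇒(c).** Montel spaces are reflexive.

**(c)⇒(a).** Let $S\subset E'$ be a closed norming subspace of infinite codimension. We construct a counterexample to (c).

First let $E$ be separable. Choose a bounded sequence $(s_j)$ in $S$ with $\sup_j|s_j(e)|\ge2\|e\|$ for all $e$. Since $E'/S$ is infinite-dimensional, there is a biorthogonal system $(h_{ij},\xi_{ij})$, indexed by $\mathbb N^2$, with $h_{ij}\in E'$, $\|h_{ij}\|\le1$ and $\xi_{ij}\in S^\perp\subset E''$. For each $i$ the set $\{s_j+h_{ij}:j\in\mathbb N\}$ is norming. The map
$$
J:Y=\lambda^1(A)\to E',\qquad Jy=\sum_{i,j}y_{ij}(s_j+h_{ij}),
$$
is continuous. It is injective because $\xi_{ij}(Jy)=y_{ij}$.

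For $e\in E$ define $x_e\in Y'$ by $\langle x_e,y\rangle=(Jy)(e)$. The set $\Lambda=\{x_e:e\in E\}$ is total, and $e\mapsto x_e$ is injective. Put $f(x_e)=e$. Then $G_f=J(Y)$ and $R=J^{-1}$.

As $a_m(m,j)=m^m$ does not depend on $j$, the set $V_m$ contains a positive multiple of $\{s_j+h_{mj}:j\in\mathbb N\}$. So $G_f$ determines boundedness. If $G_f=E'$, then $J$ is an isomorphism from a Montel space onto an infinite-dimensional Banach space, which is impossible. By (1), $f$ has no $\sigma$-extension.

Now let $E$ be arbitrary. Choose a biorthogonal sequence $(h_n,\xi_n)$ with $h_n\in E'$ and $\xi_n\in S^\perp$. Choose a bounded set $V\subset S$ with $\sup_{s\in V}|s(e)|\ge\|e\|$ for all $e$. Starting from empty sets, construct increasing countable sets $C_r\subset E$ and $\Gamma_r\subset V$ as follows.

- For each $n$ and each finite subset $\Phi$ of $\Gamma_r\cup\{h_l:l\in\mathbb N\}$, the set $C_{r+1}$ contains a vector of norm at most $\|\xi_n\|+1$ that agrees with $\xi_n$ on $\Phi$. This is possible by Lemma 3.3.
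- The set $\Gamma_{r+1}$ satisfies $\sup_{s\in\Gamma_{r+1}}|s(e)|\ge\|e\|$ on the separable space $\operatorname{span}C_{r+1}$.

Let $E_0$ be the closed span of $\bigcup C_r$, and let $\Gamma=\bigcup\Gamma_r$. Then $\Gamma|_{E_0}$ is norming. Weak\* cluster points of the chosen vectors give elements of $E_0''$ that annihilate $\Gamma|_{E_0}$ and are biorthogonal to the $h_n|_{E_0}$. So the closed span of $\Gamma|_{E_0}$ has infinite codimension in $E_0'$.

The separable case gives $f_0:\Lambda\to E_0$ such that $G_{f_0}\ne E_0'$ and $G_{f_0}$ determines boundedness. Let $f$ be $f_0$ regarded as an $E$-valued function. Then
$$
G_f=\{g\in E':g|_{E_0}\in G_{f_0}\}\ne E'.
$$
Since $G_f\supset E_0^\perp$, a $\sigma(E,G_f)$-bounded set $B$ has bounded image in $E/E_0$. Subtracting uniformly bounded vectors from the elements of $B$ therefore yields a subset of $E_0$. This subset is $\sigma(E_0,G_{f_0})$-bounded, hence bounded, and so $B$ is bounded. Thus $G_f$ determines boundedness, and (c) fails by (1). ∎
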